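\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Outliers of perturbed elliptic random matrices via self-avoiding paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of O'Rourke and Renfrew that locates the outliers of bounded rank perturbations of elliptic random matrices. The theorem is obtained in full: the convergence is almost sure, only four moments are assumed, and both the correlation and the perturbation are arbitrary. The proof writes down an approximate resolvent as a sum over self-avoiding paths and bounds the error by one second moment and one fourth moment computation. The only random matrix result we quote is the classical bound on the norm of a Wigner matrix, and its sharp constant is not needed.
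\end{abstract}

\maketitle

\section{Introduction}

This note concerns the eigenvalues that leave the bulk of the spectrum when a large random matrix is perturbed by a deterministic matrix of bounded rank. We first recall the known results and the methods behind them.

\subsection{Outliers in the spectrum}

Let $X_N$ be an $N\times N$ random matrix with centered entries of variance $1/N$, and let $C_N$ have bounded rank and bounded norm. An eigenvalue $\lambda$ of $C_N$ with $|\lambda|>1$ creates an outlier in the spectrum of $X_N+C_N$. When $X_N$ is a Wigner matrix and $C_N$ is Hermitian, the outlier is close to $\lambda+1/\lambda$; see Capitaine, Donati-Martin, and F\'eral \cite{CDF}. When the entries of $X_N$ are independent and identically distributed (iid), Tao \cite{T} showed that it is close to $\lambda$.

\subsection{Elliptic random matrices}

The following model interpolates between these two cases.

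\begin{definition}[Condition {\bf C0}]
Let $\xi_1,\xi_2$ be real random variables with mean zero, unit variance, and finite fourth moment, and put $\rho:=\E[\xi_1\xi_2]\in[-1,1]$. An infinite array $(y_{ij})_{i,j\ge1}$ of real random variables satisfies condition {\bf C0} with correlation $\rho$ if
\begin{itemize}
\item the pairs $(y_{ij},y_{ji})$, $i<j$, are iid copies of $(\xi_1,\xi_2)$;
\item the $y_{ii}$ are iid with mean zero and finite variance, and are independent of these pairs.
\end{itemize}
We write $X_N:=N^{-1/2}(y_{ij})_{i,j=1}^N$.
\end{definition}

The bulk of the spectrum of $X_N$ fills the ellipse
$$ \mathcal E_\rho:=\left\{(1+\rho)x+\sqrt{-1}\,(1-\rho)y : x,y\in\mathbb R,\ x^2+y^2\le1\right\}, $$
which is a segment when $\rho=\pm1$. O'Rourke and Renfrew \cite{OR} proved that the outliers are close to $\lambda+\rho/\lambda$. Most of their work goes into showing that $X_N-zI$ has no small singular values when $z\notin\mathcal E_\rho$. For this they adapt the multi-step Stieltjes transform method of Bai and Silverstein and analyze the support of the limiting singular value distribution.

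Other approaches have appeared since. Alt and Kr\"uger \cite{AK} proved a local elliptic law under stronger moment assumptions. Han \cite{H} extended the outlier theorem to band matrices under other hypotheses on the entries, which allow bounded entries. His argument rests on the general theorems of \cite{BBH,BH}, which compare the spectrum of a random matrix with that of a free model. Bordenave, Chafa\"i, and Garc\'ia-Zelada \cite{BCG} excluded outliers for unperturbed iid matrices, in probability, through the second moment of the characteristic polynomial. Results of that kind are now also available for Gaussian elliptic matrices \cite{FG} and for Wigner matrices \cite{KL}.

The proof given here needs no self-consistent equation for a random resolvent, no concentration inequality, no free probability, and no moment higher than the fourth of any path sum.

\section{Main results}

For $\delta>0$, let $\mathcal E_{\rho,\delta}:=\{z\in\C:\dist(z,\mathcal E_\rho)\le\delta\}$. Eigenvalues are always counted with algebraic multiplicity. Our goal is the following statement, which is \cite[Theorem 2.4]{OR}.

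\begin{theorem}[Outliers; O'Rourke--Renfrew]\label{thm:main}
Assume condition {\bf C0}, and let $k\ge1$ and $\delta>0$. Let $C_N$ be deterministic complex $N\times N$ matrices of rank at most $k$ with $\sup_N\|C_N\|<\infty$. Suppose that for all large $N$, among the eigenvalues $\lambda$ of $C_N$ with $|\lambda|>1$,
\begin{itemize}
\item none satisfies $\lambda+\rho/\lambda\in\mathcal E_{\rho,3\delta}\setminus\mathcal E_{\rho,\delta}$;
\item exactly $j$, denoted $\lambda_1(C_N),\dots,\lambda_j(C_N)$, satisfy $\lambda+\rho/\lambda\notin\mathcal E_{\rho,3\delta}$.
\end{itemize}
Then almost surely, for all large $N$, the matrix $X_N+C_N$ has exactly $j$ eigenvalues outside $\mathcal E_{\rho,2\delta}$, and they can be labeled so that
$$ \lambda_i(X_N+C_N)=\lambda_i(C_N)+\frac{\rho}{\lambda_i(C_N)}+o(1),\qquad 1\le i\le j. $$
\end{theorem}

We parametrize the exterior of the ellipse by $z=J(w):=w^{-1}+\rho w$ with $0<|w|<1$, and set
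$$ M_N(w):=(1+\rho w^2)I-wX_N. $$
Thus $M_N(w)=w(J(w)I-X_N)$ for $w\neq0$. Theorem \ref{thm:main} will follow from the next two results. They are \cite[Theorems 2.10 and 5.1]{OR} in the variable $w$, and we prove both.

\begin{theorem}[Least singular value bound]\label{thm:least}
Assume condition {\bf C0}, and let $0<r<1$. There is $c>0$, depending only on $r$ and $\rho$, such that almost surely, for all large $N$,
$$ \inf_{|w|\le r}\sigma_N(M_N(w))\ge c. $$
\end{theorem}

\begin{theorem}[Isotropic limit law]\label{thm:iso}
Assume condition {\bf C0}, and let $0<r<1$. If $u_N,v_N\in\C^N$ are deterministic vectors of norm at most one, then almost surely
$$ \sup_{|w|\le r}\left|u_N^*M_N(w)^{-1}v_N-u_N^*v_N\right|\longrightarrow0. $$
\end{theorem}

\subsection{Overview}

Suppose that the entries are bounded and the diagonal vanishes. Let $P_n$ be the matrix obtained from $X_N^n$ by keeping only the products along self-avoiding paths. Prepending one step to such a path gives a longer path, a backtrack, or a short cycle with a tail attached, which we call a lollipop. The backtracks average to $\rho P_{n-2}$, so
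$$ X_NP_{n-1}=P_n+\rho P_{n-2}+\text{error}. $$
This says that $\sum_nw^nP_n$ is an approximate inverse of $M_N(w)$.

Lollipops with different edges are orthogonal, so the $n$th error has Hilbert--Schmidt norm $O(n)$ in mean. A crude count shows that its operator norm is at most $(Cn)^nN^{-1/4}$ in mean. The first bound handles large $n$ and the second handles small $n$. Together they make the total error small whenever $|w|<1$. Running the argument with a $2\times2$ matrix in place of $w$ controls singular values as well as eigenvalues, and this is what lets us remove the truncation.

Several ingredients are borrowed. The determinant reduction in Section \ref{sec:reduction} comes from \cite{BN,T}. The truncation and the passage to $2\times2$ blocks follow \cite{OR}. The three-term recurrence for non-backtracking walks is classical; see Sodin \cite{S}. Self-avoiding path matrices were used by Massouli\'e \cite{M}, and non-backtracking operators with matrix coefficients by Bordenave and Collins \cite{BC}. The idea of controlling all high-degree terms of a power series by orthogonality is taken from \cite{BCG}, where the series is the characteristic polynomial. Isotropic laws have been deduced from fixed-degree estimates in \cite{T,GHLZ}. To our knowledge, the new point is the use of the path sum as an approximate inverse, together with the error bound in Section \ref{sec:inverse}.

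The paper is organized as follows. Section \ref{sec:tools} collects three standard facts. Section \ref{sec:reduction} deduces Theorem \ref{thm:main} from Theorems \ref{thm:least} and \ref{thm:iso} and reduces those to bounded entries. Section \ref{sec:inverse} constructs the approximate inverse, which Sections \ref{sec:least} and \ref{sec:iso} then apply. Appendix \ref{app:trunc} proves the truncation lemma.

\subsection{Notation}

We write $\|A\|$ for the operator norm of a matrix, $\|A\|_2$ for its Hilbert--Schmidt norm, and $\sigma_N(A)$ for the least singular value of an $N\times N$ matrix. Recall that $|\sigma_N(A)-\sigma_N(B)|\le\|A-B\|$. We put $[N]:=\{1,\dots,N\}$ and abbreviate almost surely to a.s.

\section{Preliminary tools}\label{sec:tools}

The next result is the only one we quote from random matrix theory. Any absolute constant in place of $2$ would serve.

\begin{lemma}[Bai--Yin \cite{BY}; see {\cite[Theorem 5.2]{BS}}]\label{lem:BY}
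Let $(x_{ij})_{i,j\ge1}$ be a Hermitian array whose entries on and above the diagonal are independent and centered. Suppose that the diagonal entries are iid with finite variance, and that those above the diagonal are iid with variance $\tau^2$ and finite fourth moment. Then a.s.
$$ \limsup_{N\to\infty}N^{-1/2}\left\|(x_{ij})_{i,j=1}^N\right\|\le2\tau. $$
\end{lemma}

Call an array satisfying condition {\bf C0} \emph{bounded} if $\xi_1,\xi_2$ are bounded and $y_{ii}=0$ for all $i$.

\begin{lemma}[Truncation]\label{lem:trunc}
Under condition {\bf C0}, a.s.\ $\limsup_N\|X_N\|\le4$. Moreover, for every $\eps>0$ there is a bounded array, on the same probability space and with the same correlation $\rho$, whose matrices $\hat X_N$ a.s.\ satisfy $\limsup_N\|X_N-\hat X_N\|\le\eps$.
\end{lemma}

The routine proof is in Appendix \ref{app:trunc}.

\begin{lemma}[The exterior of the ellipse]\label{lem:J}
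The map $J$ is a conformal bijection from $\{0<|w|<1\}$ onto $\C\setminus\mathcal E_\rho$, and it sends the unit circle into $\mathcal E_\rho$.
\end{lemma}

\begin{proof}
We have
$$ J(te^{-\sqrt{-1}\theta})=(t^{-1}+\rho t)\cos\theta+\sqrt{-1}\,(t^{-1}-\rho t)\sin\theta. $$
As $t$ increases from $0$ to $1$, the semi-axes $t^{-1}\pm\rho t$ decrease strictly from $\infty$ to $1\pm\rho$. Hence the ellipses with $0<t<1$ partition $\C\setminus\mathcal E_\rho$, and each is traversed once.
\end{proof}

\section{Location of the outliers and truncation arguments}\label{sec:reduction}

\subsection{Location of the outliers}

We first prove Theorem \ref{thm:main} assuming Theorems \ref{thm:least} and \ref{thm:iso}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the singular value decomposition to write $C_N=A_NB_N$, where $A_N$ is $N\times k$, $B_N$ is $k\times N$, and both have bounded norm. The eigenvalues of $B_NA_N$ are the nonzero eigenvalues of $C_N$, padded with zeros. List them as $\lambda_1(C_N),\dots,\lambda_k(C_N)$, with the first $j$ as in the statement.

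Let
$$ U:=\{0\}\cup\{0<|w|<1:J(w)\notin\mathcal E_{\rho,2\delta}\}. $$
By Lemma \ref{lem:J}, $U$ is open and $\overline U\subset\{|w|<r\}$ for some $r<1$. By Theorem \ref{thm:least}, a.s.\ for all large $N$ the function
$$ f_N(w):=\det\left(I-wB_NM_N(w)^{-1}A_N\right) $$
is holomorphic on $|w|<r$. Clearly $f_N(0)=1$. For $w\ne0$, the identity $\det(I-AB)=\det(I-BA)$ gives
$$ f_N(w)=\frac{w^N\det(J(w)I-X_N-C_N)}{\det M_N(w)}. $$
Thus $J$ maps the zeros of $f_N$ in $U$ onto the eigenvalues of $X_N+C_N$ outside $\mathcal E_{\rho,2\delta}$, preserving multiplicities. Applying Theorem \ref{thm:iso} to the $k^2$ entries of $B_NM_N(w)^{-1}A_N$, we find that a.s.
\begin{equation}\label{eq:fg}
\sup_{|w|\le r}\Big|f_N(w)-\prod_{i=1}^k(1-w\lambda_i(C_N))\Big|\longrightarrow0.
\end{equation}

Fix a realization for which these statements hold. It suffices to show that every subsequence has a further subsequence along which the conclusion holds. We may therefore assume that $\lambda_i(C_N)\to\lambda_i$ for each $i\le k$. Then $f_N$ converges uniformly to $g(w):=\prod_{i}(1-w\lambda_i)$.

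If $i\le j$, then $|\lambda_i|\ge1$ and $\dist(J(1/\lambda_i),\mathcal E_\rho)\ge3\delta$. By Lemma \ref{lem:J} this forces $|\lambda_i|>1$, so $1/\lambda_i\in U$. If $i>j$ and $|\lambda_i|>1$, the hypothesis gives $J(1/\lambda_i)\in\mathcal E_{\rho,\delta}$, so $1/\lambda_i\notin\overline U$. The remaining factors of $g$ do not vanish in the open unit disk. Hence the zeros of $g$ in $\overline U$ are $1/\lambda_1,\dots,1/\lambda_j$, and all of them lie in $U$. By Hurwitz's theorem, for large $N$ the function $f_N$ has exactly $j$ zeros in $U$, and they converge to these points. Applying $J$ completes the proof.
\end{proof}

\subsection{Reduction to bounded entries}

It is enough to establish the following two statements. In the first, it is essential that the constant does not depend on the bound on the entries.

\begin{theorem}\label{thm:least:b}
For $|w|<1$ there is $c(w)>0$, depending only on $w$ and $\rho$, such that for every bounded array with correlation $\rho$, a.s.
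$$ \liminf_{N\to\infty}\sigma_N(M_N(w))\ge c(w). $$
\end{theorem}

\begin{theorem}\label{thm:iso:b}
Theorem \ref{thm:iso} holds for bounded arrays.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:least} from Theorem \ref{thm:least:b}]
Let $\hat M_N(w)$ be built from the array of Lemma \ref{lem:trunc}, so that $\|M_N(w)-\hat M_N(w)\|\le\|X_N-\hat X_N\|$. Letting $\eps\to0$ along a sequence shows that Theorem \ref{thm:least:b} holds for every array satisfying condition {\bf C0}. Once $\|X_N\|\le5$, the map $w\mapsto M_N(w)$ is $7$-Lipschitz on the unit disk. Cover $\{|w|\le r\}$ by finitely many open disks with centers $w_i$ and radii $c(w_i)/14$. The claim follows with $c:=\min_ic(w_i)/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso} from Theorems \ref{thm:least} and \ref{thm:iso:b}]
Theorem \ref{thm:least} applies to both arrays with the same $c$. By the resolvent identity, a.s.
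$$ \limsup_{N\to\infty}\sup_{|w|\le r}\|M_N(w)^{-1}-\hat M_N(w)^{-1}\|\le\eps/c^2. $$
Apply Theorem \ref{thm:iso:b} to $\hat M_N$ and let $\eps\to0$ along a sequence.
\end{proof}

In Sections \ref{sec:inverse}--\ref{sec:iso} the array is bounded, say $|y_{ij}|\le K$ with $K\ge1$. The letter $C$ denotes constants that depend only on $K$.

\section{An approximate inverse}\label{sec:inverse}

\subsection{Paths and lollipops}

Let $h_{ij}:=\diag(y_{ij},y_{ji})$. For $i\ne j$ and any complex $2\times2$ matrix $W=(W_{pq})$, we have $\E h_{ij}^2=I$ and
\begin{equation}\label{eq:Sigma}
\E[h_{ij}Wh_{ji}]=\Sigma(W):=\begin{pmatrix}\rho W_{11}&W_{12}\\W_{21}&\rho W_{22}\end{pmatrix}.
\end{equation}
Put $a_{ij}:=Wh_{ij}$ and $b:=W\Sigma(W)$, so that $\E[a_{ij}a_{ji}]=b$ for $i\neq j$. We work with $N\times N$ matrices of $2\times2$ blocks, such as $T:=(a_{ij})_{i,j=1}^N$. A $2\times2$ matrix is identified with the block diagonal matrix made of $N$ copies of it.

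\begin{definition}
Let $\gamma=(i_0,\dots,i_n)$ be a sequence in $[N]$. Its \emph{edges} are the unordered pairs $\{i_{p-1},i_p\}$, and its \emph{length} is $n$.
\begin{itemize}
\item We call $\gamma$ a \emph{path} if $i_0,\dots,i_n$ are distinct. Its weight is $a_\gamma:=a_{i_0i_1}\cdots a_{i_{n-1}i_n}$, which is $I$ when $n=0$.
\item We call $\gamma$ a \emph{lollipop} if $i_1,\dots,i_n$ are distinct and $i_0=i_\ell$ for some $2\le\ell\le n$. Its weight $a_\gamma$ is the same product, except that when $\ell=2$ the first two factors are replaced by the single factor $a_{i_0i_1}a_{i_1i_0}-b$.
\end{itemize}
The $(i,j)$ block of $S_n$ is the sum of the weights of all paths of length $n$ from $i$ to $j$. The matrix $L_n$ is defined in the same way from lollipops. Finally, for $n\ge2$,
$$ D_n:=L_n-(n-1)\,b\,S_{n-2}. $$
\end{definition}

The entries of $D_n$ are homogeneous polynomials of degree $n$ in the entries of $W$, and $S_n=D_n=0$ for $n>N+1$. We will repeatedly use the following property.
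\begin{itemize}
\item[$(\ast)$] Every weight $a_\gamma$ is an ordered product with one factor for each distinct edge of $\gamma$. The factor of the edge $\{i,j\}$ is centered and depends only on $(y_{ij},y_{ji})$.
\end{itemize}

\begin{lemma}[Approximate inverse]\label{lem:identity}
For every $W$,
\begin{equation}\label{eq:identity}
\left(I+b-N^{-1/2}T\right)\sum_{n\ge0}N^{-n/2}S_n=I-\sum_{n\ge2}N^{-n/2}D_n.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge2$. The blocks of $TS_{n-1}$ are sums over sequences $(i_0,\dots,i_n)$ in which $i_1,\dots,i_n$ are distinct and $i_0\ne i_1$. Each such sequence is a path or a lollipop. To obtain the weight of a lollipop with $\ell=2$, we subtract $b$ times the weight of the path $(i_2,\dots,i_n)$. For a given such path there are $N-n+1$ choices of $i_1$. Therefore
$$ TS_{n-1}=S_n+L_n+(N-n+1)\,b\,S_{n-2}=S_n+Nb\,S_{n-2}+D_n. $$
Multiply by $N^{-n/2}$, sum over $n\ge2$, and use $S_0=I$ and $S_1=T$.
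\end{proof}

\subsection{Estimating the error}

\begin{lemma}[Mean error]\label{lem:mean}
If $\|W\|\le1$, then for all $n\ge2$ and $N\ge1$,
$$ \E\|D_n\|\le Cn^2N^{\frac n2-\frac1{4n}}. $$
\end{lemma}

\begin{proof}
We have $\|a_{ij}\|\le K$ and $\|b\|\le K^2$. We bound $L_n$ in two ways.

\emph{Second moment.} Since $\E h_{ij}^2=I$ for $i\ne j$, we have $\E\|a_{ij}B\|_2^2\le\E\|B\|_2^2$ whenever $B$ is independent of $h_{ij}$. Removing factors from the left gives $\E\|a_\gamma\|_2^2\le2$ for every path. The exceptional factor of a lollipop has norm at most $2K^2$, so $\E\|a_\gamma\|_2^2\le C$ for every lollipop, whatever its length.

By $(\ast)$, $\E\tr(a_\gamma a_{\gamma'}^*)=0$ unless $\gamma$ and $\gamma'$ have the same edges. A path is determined by its edges and its endpoints. So is a lollipop of length $n$, apart from the direction in which it traverses its cycle when $\ell\ge3$. There are at most $N^{n+1}$ paths and at most $nN^n$ lollipops of length $n$. Hence
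\begin{equation}\label{eq:second}
\E\|S_n\|_2^2\le2N^{n+1}\quad(n\ge0),\qquad\E\|L_n\|_2^2\le CnN^n.
\end{equation}

\emph{Fourth moment.} We expand
$$ \|L_n\|^4\le\tr\left[(L_nL_n^*)^2\right]=\sum\tr\left(a_{\gamma_1}a_{\gamma_2}^*a_{\gamma_3}a_{\gamma_4}^*\right). $$
The sum runs over quadruples of lollipops in which consecutive members share an endpoint, so their union is connected. By $(\ast)$, a term has zero mean unless every edge belongs to at least two of the four lollipops. In that case so does every vertex. Each lollipop has $n$ vertices, so the union has at most $2n$.

In fact it has at most $2n-1$. Otherwise every vertex would belong to exactly two lollipops. The two lollipops that contain an edge contain both of its endpoints, so adjacent vertices would belong to the same two. By connectedness, all vertices would belong to the same two lollipops, and the other two would be empty.

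A contributing quadruple is thus specified by a list of $2n-1$ elements of $[N]$ and, for each lollipop, the index $\ell$ and $n$ members of the list. There are at most $N^{2n-1}(n(2n)^n)^4$ choices, and each term has modulus at most $2(2K^n)^4$. This gives
\begin{equation}\label{eq:fourth}
\E\|L_n\|^4\le(Cn)^{4n}N^{2n-1}.
\end{equation}

Combining \eqref{eq:second} and \eqref{eq:fourth} with the inequality $\min(x,y)\le x^{1-1/n}y^{1/n}$, we obtain
$$ \E\|L_n\|\le N^{n/2}\min\left(Cn,\,(Cn)^nN^{-1/4}\right)\le Cn^2N^{\frac n2-\frac1{4n}}. $$
By \eqref{eq:second}, the other term of $D_n$ has mean norm at most $CnN^{(n-1)/2}$.
\end{proof}

\subsection{Uniform and almost sure convergence}

\begin{theorem}\label{thm:error}
For each $0<r<1$, a.s.
$$ \sup_{\|W\|\le r}\Big\|\sum_{n\ge2}N^{-n/2}D_n\Big\|\longrightarrow0. $$
\end{theorem}

\begin{proof}
Write $D_n=D_{n,N}(W)$ and $\mu_{n,N}:=\sup_{\|W\|\le1}\|D_{n,N}(W)\|$. By homogeneity, it suffices to show that a.s.
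\begin{equation}\label{eq:suff}
\sum_{n\ge2}r^nN^{-n/2}\mu_{n,N}\longrightarrow0.
\end{equation}

We first bound $\E\mu_{n,N}$. Let $\mathcal B:=\{W:\|W\|\le1\}$, a ball of real dimension $8$ that is invariant under multiplication by complex scalars of modulus one. By the mean value property, $D_{n,N}(W)$ equals the average of $D_{n,N}$ over $W+n^{-1}\mathcal B$. If $W\in\mathcal B$, this set lies in $(1+1/n)\mathcal B$, whose volume is $(n+1)^8$ times as large. Using homogeneity again, we get
$$ \mu_{n,N}\le(n+1)^8\left(1+\frac1n\right)^n\frac1{\operatorname{vol}\mathcal B}\int_{\mathcal B}\|D_{n,N}(V)\|\,dV. $$
Lemma \ref{lem:mean} now yields
\begin{equation}\label{eq:mu}
\E\mu_{n,N}\le Cn^{10}N^{\frac n2-\frac1{4n}}.
\end{equation}

Next, let $\mathcal F_N$ be the $\sigma$-algebra generated by $(y_{ij})_{i,j\le N}$. A path or lollipop in $[N+1]$ that has its endpoints in $[N]$ and visits $N+1$ has an edge containing $N+1$. By $(\ast)$, its weight has conditional mean zero given $\mathcal F_N$. Thus $D_{n,N}(W)$ is the conditional expectation of the upper left corner of $D_{n,N+1}(W)$. By Jensen's inequality, $(\mu_{n,N})_{N\ge1}$ is a submartingale.

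Finally, put $q:=1/r$. For $m\ge1$ and $q^{m-1}\le N\le q^m$, the sum in \eqref{eq:suff} is at most
$$ \Phi_{m,N}:=\sum_{n\ge2}r^{n/2}q^{-mn/2}\mu_{n,N}, $$
which is a nonnegative submartingale in $N$. For any $\eps>0$, Doob's maximal inequality and \eqref{eq:mu} give
\begin{align*}
\sum_{m\ge1}\Prob\Big(\max_{N\le q^m}\Phi_{m,N}\ge\eps\Big)
&\le\frac C\eps\sum_{n\ge2}n^{10}r^{n/2}\sum_{m\ge1}q^{-m/(4n)}\\
&\le\frac{4C}{\eps\log q}\sum_{n\ge2}n^{11}r^{n/2}<\infty.
\end{align*}
The Borel--Cantelli lemma proves \eqref{eq:suff}.
\end{proof}

\section{Least singular value bound}\label{sec:least}

\begin{proof}[Proof of Theorem \ref{thm:least:b}]
Since $M_N(0)=I$, we may assume $0<|w|<1$. Put $z:=J(w)$ and fix $r\in(|w|,1)$. On the open set $\mathcal U$ of invertible $2\times2$ matrices of norm less than $r$, define
$$ Z(W):=W^{-1}+\Sigma(W). $$
The point $W_0:=\diag(w,\bar w)$ lies in $\mathcal U$, and $Z(W_0)=\diag(z,\bar z)$. The derivative of $Z$ at $W_0$ is $V\mapsto\Sigma(V)-W_0^{-1}VW_0^{-1}$. By \eqref{eq:Sigma}, it multiplies the four entries of $V$ by
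$$ \rho-w^{-2},\qquad1-|w|^{-2},\qquad1-|w|^{-2},\qquad\rho-\bar w^{-2}, $$
none of which is zero. By the inverse function theorem, there is $c_0>0$, depending only on $w$ and $\rho$, such that
\begin{equation}\label{eq:image}
\begin{pmatrix}z&s\\s&\bar z\end{pmatrix}\in Z(\mathcal U)\qquad\text{for all }0\le s\le c_0.
\end{equation}

Let $H:=N^{-1/2}(h_{ij})_{i,j=1}^N$. For $W\in\mathcal U$,
$$ I+b-N^{-1/2}T=W\left(Z(W)-H\right). $$
By Theorem \ref{thm:error}, a.s.\ for all large $N$ the right side of \eqref{eq:identity} is invertible for every $W\in\mathcal U$. Hence so is $Z(W)-H$. Listing the first coordinate of every block before the second coordinates turns $H$ into $\diag(X_N,X_N^*)$. Therefore, by \eqref{eq:image},
$$ 0\ne\det\begin{pmatrix}zI-X_N&sI\\sI&\bar zI-X_N^*\end{pmatrix}=\det\left((zI-X_N)(zI-X_N)^*-s^2I\right) $$
for all $0\le s\le c_0$. So $zI-X_N$ has no singular value in $[0,c_0]$, and we can take $c(w):=|w|c_0$.
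\end{proof}

This also completes the proof of Theorem \ref{thm:least}.

\section{Isotropic limit law}\label{sec:iso}

For $n\ge0$, let $P_n$ be the $N\times N$ matrix with entries
$$ (P_n)_{ij}:=N^{-n/2}\sum y_{i_0i_1}\cdots y_{i_{n-1}i_n}, $$
where the sum is over all paths of length $n$ from $i$ to $j$. We write $u,v$ for $u_N,v_N$.

\begin{lemma}\label{lem:fixed}
For each fixed $n\ge1$, a.s.\ $u^*P_nv\to0$.
\end{lemma}

\begin{proof}
Expand $N^{2n}\E|u^*P_nv|^4$ as a sum over quadruples of paths. A quadruple has $8$ end positions and $4(n-1)$ inner positions. It contributes only if every edge lies on at least two of the paths, in which case every vertex occupies at least two positions. Its contribution is at most $K^{4n}$ times a product of factors $|u_i|$ or $|v_i|$, one for each end position, where $i$ is the vertex at that position.

Fix the partition of the positions according to the vertex they hold. The number of partitions depends only on $n$. The sum over the vertices is then bounded by a product over the classes of the partition. Consider a class with $p$ end positions and $t$ inner positions. By the Cauchy--Schwarz inequality, its factor is at most $N$ if $p=0$, at most $\sqrt N$ if $p=1$, and at most $1$ if $p\ge2$. Since $p+t\ge2$, the factor is always at most $N^{t/2}$. The product is thus at most $N^{2(n-1)}$.

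We conclude that $\E|u^*P_nv|^4=O(N^{-2})$ for fixed $n$. Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso:b}]
Fix $r'\in(r,1)$ and take $W=wI$ in \eqref{eq:identity}. All blocks are then diagonal, and $b=\rho w^2I$. Keeping the upper left entry of each block and applying Theorem \ref{thm:error}, we find that a.s.
$$ \sup_{|w|\le r'}\Big\|M_N(w)\sum_{n\ge0}w^nP_n-I\Big\|\longrightarrow0. $$
By Theorem \ref{thm:least}, a.s.\ $\|M_N(w)^{-1}\|\le1/c$ on $|w|\le r'$ for all large $N$. It follows that
\begin{equation}\label{eq:close}
\sup_{|w|\le r'}\Big\|M_N(w)^{-1}-\sum_{n\ge0}w^nP_n\Big\|\longrightarrow0.
\end{equation}
In particular, for large $N$ the polynomial $\sum_nw^nu^*P_nv$ is bounded by $2/c$ on $|w|\le r'$. Cauchy's estimates give $|u^*P_nv|\le(2/c)(r')^{-n}$ for all $n$. By Lemma \ref{lem:fixed} and dominated convergence, a.s.
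$$ \sum_{n\ge1}r^n|u^*P_nv|\longrightarrow0. $$
Since $P_0=I$, the theorem follows from \eqref{eq:close}.
\end{proof}

\appendix

\section{Proof of the truncation lemma}\label{app:trunc}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Any square matrix $A$ satisfies
\begin{equation}\label{eq:split}
\|A\|\le\left\|\frac{A+A^*}2\right\|+\left\|\frac{A-A^*}{2\sqrt{-1}}\right\|.
\end{equation}
For $A=\sqrt NX_N$, Lemma \ref{lem:BY} applies to both Hermitian matrices on the right with $\tau\le1$. This proves the first claim.

For the second claim, choose an orthonormal basis of the span of $\xi_1,\xi_2$ in $L^2$. It has one or two elements. Truncate these elements at a level $K$, subtract their means, and apply the Gram--Schmidt procedure. For large $K$ this produces bounded, centered, orthonormal functions of $(\xi_1,\xi_2)$, which converge in $L^2$ to the original basis as $K\to\infty$.

Let $\hat\xi_1,\hat\xi_2$ have the same coordinates in the new basis as $\xi_1,\xi_2$ have in the old one. Then $(\hat\xi_1,\hat\xi_2)=\phi(\xi_1,\xi_2)$ is bounded and has the same mean and covariance matrix as $(\xi_1,\xi_2)$. Take $K$ so large that $\|\xi_i-\hat\xi_i\|_{L^2}\le\eps/4$ for $i=1,2$. Set $(\hat y_{ij},\hat y_{ji}):=\phi(y_{ij},y_{ji})$ for $i<j$, and $\hat y_{ii}:=0$. This array is bounded and has correlation $\rho$. Now apply \eqref{eq:split} to $A=\sqrt N(X_N-\hat X_N)$, and use Lemma \ref{lem:BY} with $\tau\le\eps/4$ for each of the two terms.
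\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J. Alt, T. Kr\"uger, \emph{Local elliptic law}, Bernoulli \textbf{28} (2022), 886--909.

\bibitem{BS} Z. D. Bai, J. W. Silverstein, \emph{Spectral analysis of large dimensional random matrices}, second edition, Springer (2010).

\bibitem{BY} Z. D. Bai, Y. Q. Yin, \emph{Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix}, Ann. Probab. \textbf{16} (1988), 1729--1741.

\bibitem{BBH} A. S. Bandeira, M. T. Boedihardjo, R. van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. \textbf{234} (2023), 419--487.

\bibitem{BN} F. Benaych-Georges, R. R. Nadakuditi, \emph{The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices}, Adv. Math. \textbf{227} (2011), 494--521.

\bibitem{BCG} C. Bordenave, D. Chafa\"i, D. Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields \textbf{182} (2022), 1163--1181.

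\bibitem{BC} C. Bordenave, B. Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. \textbf{190} (2019), 811--875.

\bibitem{BH} T. Brailovskaya, R. van Handel, \emph{Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. \textbf{34} (2024), 1734--1838.

\bibitem{CDF} M. Capitaine, C. Donati-Martin, D. F\'eral, \emph{The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations}, Ann. Probab. \textbf{37} (2009), 1--47.

\bibitem{FG} Q. Fran\c{c}ois, D. Garc\'ia-Zelada, \emph{Asymptotic analysis of the characteristic polynomial for the elliptic Ginibre ensemble}, available at {\tt arXiv:2306.16720}.

\bibitem{GHLZ} R. Geng, Z. He, D.-Z. Liu, G. Zou, \emph{BBP transition for deformed inhomogeneous random matrices}, available at {\tt arXiv:2610.24796}.

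\bibitem{H} Y. Han, \emph{Outliers and bounded rank perturbation for non-Hermitian random band matrices}, available at {\tt arXiv:2408.00567}.

\bibitem{KL} F. Koehler, P. K. Leung, \emph{Wigner matrices and the $\alpha$-determinant}, available at {\tt arXiv:2611.30883}.

\bibitem{M} L. Massouli\'e, \emph{Community detection thresholds and the weak Ramanujan property}, Proc. 46th ACM Symposium on Theory of Computing (2014), 694--703.

\bibitem{OR} S. O'Rourke, D. Renfrew, \emph{Low rank perturbations of large elliptic random matrices}, Electron. J. Probab. \textbf{19} (2014), no. 43; {\tt arXiv:1309.5326}.

\bibitem{S} S. Sodin, \emph{Random matrices, non-backtracking walks, and orthogonal polynomials}, J. Math. Phys. \textbf{48} (2007), 123503.

\bibitem{T} T. Tao, \emph{Outliers in the spectrum of iid matrices with bounded rank perturbations}, Probab. Theory Related Fields \textbf{155} (2013), 231--263.

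\end{thebibliography}

\end{document}
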